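\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\Aff{{\rm Aff}}
\def\Mod{{\rm Mod}}
\def\Out{{\rm Out}}
\def\Tw{{\rm Tw}}
\def\d{\partial}
\def\qed{{\hfill $\Diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\title{Virtual abelian quotients of the genus 4 handlebody group via 3-spin weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the mapping class group of a handlebody of genus 4 has a
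subgroup of finite index which surjects onto $\Z$. The handlebody analogue
of Ivanov's conjecture is therefore false in genus 4, the first genus in which
the action on the fundamental group of the handlebody does not decide the matter.

More precisely, a subgroup of index 81 surjects onto the Euclidean triangle
group of type $(2,3,6)$, and the whole group surjects onto a crystallographic
group of dimension 162. In particular, the group does not have Kazhdan's
property (T). The construction is elementary. It uses the weights modulo 3
attached to the nodes of a 3-spin curve, together with a degree count special
to genus 4.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}
Ivanov \cite{Iv} asked whether a finite index subgroup of the mapping class
group of a surface of genus at least 3 can have infinite abelianization, and
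conjectured that it cannot. The same question has been raised for the
{\em handlebody group} $\cH_g$, the group of isotopy classes of orientation
preserving homeomorphisms of a 3-dimensional handlebody of genus $g$, see
\cite{He,Ho}.

The action on the fundamental group gives an exact sequence
$$1\to \Tw_g \to \cH_g \to \Out(F_g)\to 1\, ,$$
whose kernel is generated by the Dehn twists about meridians \cite{Lu}. For
$g=2$ and $g=3$, the group $\Out(F_g)$ has a finite index subgroup surjecting
onto $\Z$ \cite{MC,GL}, and hence so does $\cH_g$. For $g\geq 4$, the group
$\Out(F_g)$ has property (T) \cite{KNO,KKN,Ni}, so no example can come from
the quotient. The evidence in this range has pointed towards finiteness.
Holden \cite{Ho} showed that meridian multitwists vanish in the rational
abelianization of every finite index subgroup. She also showed that the
rational abelianization is zero for several families of subgroups, among them
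those containing the handlebody Torelli group.

We settle the question in genus 4: a finite index subgroup of $\cH_4$ does
surject onto $\Z$. Our method does not decide the question for $g\geq 5$.

\subsection{Simple systems}\label{Ssec:systems}
Let $V$ be an oriented handlebody of genus 4 with boundary $\Sigma$, and let
$\cH=\cH_4$. A {\em meridian} is an essential simple closed curve in $\Sigma$
which bounds a disc in $V$. The right Dehn twist about a curve $c$ is denoted
by $T_c$.

A {\em simple system} $\Delta$ is a collection of disjoint, pairwise
non-isotopic meridians which cuts $\Sigma$ into surfaces of genus 0. These
surfaces are the {\em pieces} of $\Delta$, and their boundary circles are the
{\em sides}. We write $\d P$ for the set of sides of a piece $P$. Each curve of
$\Delta$ has two sides $h$ and $\bar h$. Every meridian belongs to a simple
system.

The dual graph $\Gamma$ of $\Delta$ has a vertex for each piece and an edge for
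each curve. There is a canonical isomorphism $H_1(\Gamma,\Z)=H_1(V,\Z)$, so
\begin{equation}\label{euler}
\#\{\text{curves}\}-\#\{\text{pieces}\}=3\, .
\end{equation}
Deleting a set of curves from $\Delta$ leaves a simple system if and only if
the corresponding edges form a forest. The new dual graph is then obtained by
contracting the forest. A simple system with four curves and one piece is a
{\em cut system}. The group $\cH$ acts transitively on ordered cut systems with
a chosen side of each curve.

Let $\cP$ be the set of isotopy classes of simple systems, ordered by
inclusion. The only substantial result which we quote is due to Giansiracusa
\cite{Gi}. It rests on McCullough's theorem on the disc complex \cite{McC}, see
also \cite{PW}.

\begin{proposition}[Giansiracusa]\label{contractible}
The geometric realization of $\cP$ is contractible.
\end{proposition}

A {\em local system} $X$ on $\cP$ consists of sets $X(\Delta)$ and bijections
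$X(\Delta)\cong X(\Delta')$ for $\Delta\subset\Delta'$, which are transitive
along chains $\Delta\subset\Delta'\subset\Delta''$. A {\em section} is a
compatible family of elements. Since $\cP$ is connected and simply connected,
every element of every $X(\Delta)$ extends to a unique section. We use
Proposition \ref{contractible} only in this form.

All our constructions are made with actual curves, are natural for
homeomorphisms, and are invariant under isotopy. They are then well-defined on
isotopy classes by a standard fact: a homeomorphism of $\Sigma$ which preserves
a multicurve and is isotopic to the identity is isotopic to the identity
through homeomorphisms preserving the multicurve.

\subsection{Weightings}
\begin{definition}
A {\em weighting} of a simple system $\Delta$ is a function $a$ from the set of
sides to $\Z/3$ satisfying:
\begin{enumerate}
\item[(i)] $a(h)+a(\bar h)=1$ for the two sides of every curve,
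\item[(ii)] $\sum_{h\in \d P}a(h)=1$ for every piece $P$.
\end{enumerate}
A curve is {\em Ramond} if its sides have weights $2$ and $2$. Otherwise the
weights are $0$ and $1$, and the curve is {\em Neveu-Schwarz}.
\end{definition}

The two conditions and the terminology come from the theory of 3-spin curves
\cite{Wi,JKV}, where they describe the possible twists at the nodes of a stable
curve with rational components. We will not need any results of that theory.

We show in Section \ref{Sec:weights} that weightings form a local system on
$\cP$. Its set $\cW$ of sections has 81 elements, and $\cH$ permutes them
transitively. Let $G_a\subset\cH$ be the stabilizer of $a\in\cW$.

\subsection{The affine actions}
Let $\omega=e^{2\pi i/3}$, and let $R=\Z[\omega]$ be the ring of Eisenstein
integers. The unit group $R^\times$ is generated by
$\zeta=-\omega^2=e^{\pi i/3}$. The affine group
$$\Aff(R)=\{\, z\mapsto uz+t \ | \ u\in R^\times,\ t\in R\,\}
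\cong \Z^2\rtimes \Z/6$$
is the Euclidean triangle group of type $(2,3,6)$.

\begin{theorem}\label{Thm:main}
For every $a\in\cW$, the subgroup $G_a\subset\cH_4$ has index $81$ and admits a
surjective homomorphism
$$\rho_a: G_a\to \Aff(R)\, .$$
\end{theorem}

The preimage of the translation subgroup has index 6 in $G_a$. Property (T)
passes to finite index subgroups and to quotients, so we obtain the following
consequence.

\begin{corollary}\label{Cor:Z}
A subgroup of index $486$ in $\cH_4$ surjects onto $\Z^2$. In particular,
$\cH_4$ does not have property {\rm (T)}.
\end{corollary}

The 81 homomorphisms $\rho_a$ turn out to be independent.

\begin{theorem}\label{Thm:cryst}
The group $\cH_4$ acts on $\C^{81}$ by affine isometries, with discrete and
cocompact image. The cube of every meridian twist acts trivially. A finite
index subgroup of $\cH_4$ has first Betti number at least $162$.
\end{theorem}

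\subsection{Strategy of proof}
Fix $a\in \cW$. By a {\em line}, we mean a free $R$-module of rank 1. An
{\em affine line} is a torsor under a line. We construct a $G_a$-equivariant
local system of affine lines on $\cP$ in three steps.
\begin{enumerate}
\item[(i)] By \eqref{euler}, a system without Ramond curves has exactly one
piece with four sides of weight 1. The piece determines a four-holed sphere
$S$. When the system is enlarged, the Ramond curves which appear all represent
the same essential curve in $S$.
\item[(ii)] Counting twists of arcs modulo 3, we define a local system $L$ of
lines on all of $\cP$. On systems without Ramond curves, $L$ depends only upon
$S$.
\item[(iii)] The mapping class group of $S$ acts on an affine line under $L$,
and every essential curve in $S$ determines an origin of the affine line. Once
a Ramond curve is present, we may therefore forget $S$ and continue with $L$
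alone.
\end{enumerate}
The action of $G_a$ on the sections is the homomorphism $\rho_a$.

Two of the ingredients have familiar counterparts. The affine action in (iii)
is the classical monodromy of the Schwarz-Christoffel map onto an equilateral
triangle. Step (ii) is a hands-on instance of the principle that compatible
genus 0 data yield representations of handlebody groups \cite{Gi,MW}. We give
complete constructions of both.

\subsection{Plan of the paper}
Step (i) is carried out in Section \ref{Sec:weights} and step (ii) in Section
\ref{Sec:line}. In Section \ref{Sec:affine}, we glue the affine lines, prove
Theorems \ref{Thm:main} and \ref{Thm:cryst}, and exhibit an explicit element of
infinite order in the abelianization.

\section{Weightings and four-holed spheres}\label{Sec:weights}

\subsection{Restriction and extension}
Let $\Delta\subset\Delta'$ be simple systems. Let $P$ be a piece of $\Delta$,
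and let $Q\subset P$ be a piece of $\Delta'$. For $h\in\d Q$, we denote by
$$I_h\subset \d P$$
the set of sides of $P$ which are separated from $Q$ by $h$. If $h$ is itself a
side of $P$, we set $I_h=\{h\}$. Since $P$ has genus 0, the sets $I_h$ for
$h\in\d Q$ partition $\d P$.

\begin{lemma}\label{restrict}
Restriction is a bijection from the weightings of $\Delta'$ to the weightings
of $\Delta$. The inverse is given by
\begin{equation}\label{flux}
a(h)=\sum_{i\in I_h}a(i)\, .
\end{equation}
\end{lemma}

\paragraph{Proof.} Take a weighting of $\Delta'$. If $k$ pieces are glued along
$k-1$ curves in the pattern of a tree, the weights of the remaining sides add up
to $k-(k-1)=1$. Applied to $P$, this shows that the restriction is a weighting.
Applied to the part of $P$ beyond a side $h\notin\d P$, it yields
$$a(\bar h)+\sum_{i\in I_h}a(i)=1\, ,$$
which is \eqref{flux}.

Conversely, take a weighting of $\Delta$ and extend it by \eqref{flux}.
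Condition (i) holds for a new curve because $I_h$ and $I_{\bar h}$ partition
$\d P$. Condition (ii) holds because the sets $I_h$ for $h\in \d Q$ partition
$\d P$. \qed

\vspace{8pt}
Weightings therefore form a local system. For a cut system, condition (ii)
follows from condition (i), since $4=1$ in $\Z/3$. The set $\cW$ of sections
thus has $3^4=81$ elements.

\begin{lemma}\label{transitive}
For every $a\in\cW$ and every $(b_1,\ldots,b_4)\in(\Z/3)^4$, there is an ordered
cut system with chosen sides of weights $b_1,\ldots,b_4$. Hence $\cH$ acts
transitively on $\cW$.
\end{lemma}

\paragraph{Proof.} Start with any cut system, and let $k$ be one of its sides.
Every curve has a side of nonzero weight. Choose such a side $h$ on a curve
different from that of $k$. Let $c$ be a curve in the unique piece which cuts
off a pair of pants with $h$ and $k$. Adding $c$ and deleting the curve of $k$
produces a new cut system. By \eqref{flux}, one side of $c$ has weight
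$a(k)+a(h)$, while the other three curves keep their weights. By repeating the
move, we can prescribe the four weights one at a time. The second claim follows
from the transitivity of $\cH$ on ordered cut systems with chosen sides. \qed

\subsection{The special piece}
Until the end of Section \ref{Ssec:gluing}, we fix $a\in\cW$ and write $G=G_a$.
Every simple system is now weighted, and $G$ preserves the weights. We call a
simple system {\em pure} if it has no Ramond curves.

\begin{lemma}\label{special}
In a pure system, one piece has exactly four sides of weight $1$. Every other
piece has exactly one side of weight $1$.
\end{lemma}

\paragraph{Proof.} All weights are 0 or 1. Let $m(P)\geq 0$ be the number of
sides of $P$ of weight 1. By condition (ii), $m(P)-1$ is a nonnegative multiple
of 3. Each curve has exactly one side of weight 1, so \eqref{euler} gives
$\sum_P (m(P)-1)=3$. \qed

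\vspace{8pt}
We call the piece with four sides of weight 1 {\em special}. For pure $\Delta$,
let $S(\Delta)$ be the four-holed sphere obtained from the special piece by
capping every side of weight 0 with a disc.

Let $\cS$ be the groupoid of compact oriented four-holed spheres. Its morphisms
are the isotopy classes of orientation preserving homeomorphisms. Homeomorphisms
may permute the boundary circles, and isotopies may rotate them. A simple closed
curve in a four-holed sphere is {\em essential} if it has two boundary circles
on each side.

\begin{lemma}\label{enlarge}
Let $\Delta\subset\Delta'$ be simple systems with $\Delta$ pure, and let $P$ be
the special piece of $\Delta$.
\begin{enumerate}
\item[(i)] The Ramond curves of $\Delta'$ lie in $P$. They are essential and
mutually isotopic in $S(\Delta)$.
\item[(ii)] If $\Delta'$ is pure, its special piece $Q$ lies in $P$. The part of
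$S(\Delta)$ beyond a side $h\in\d Q$ is a disc if $a(h)=0$. It is a (possibly
empty) collar of a boundary circle if $a(h)=1$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.} By \eqref{flux}, the weight of a side $h$ of $\Delta'$ is the
number of weight 1 elements of $I_h$, taken modulo 3. The number is at most 1 in
a non-special piece of $\Delta$ and at most 4 in $P$. So a new curve is Ramond
exactly when it lies in $P$ and has two sides of $P$ of weight 1 on either side.
Disjoint essential curves in a four-holed sphere are isotopic, which proves (i).

For (ii), formula \eqref{flux} shows that a piece of $\Delta'$ inside a
non-special piece of $\Delta$ has only one side of weight 1. Hence $Q\subset P$.
For each of the four sides $h\in \d Q$ of weight 1, the set $I_h$ contains a
side of weight 1. As $P$ has just four such sides, these four sets contain one
each, and the other sets $I_h$ contain none. \qed

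\vspace{8pt}
In case (ii), $S(\Delta')$ is identified with a subsurface of $S(\Delta)$ whose
complement consists of collars. Absorbing the collars, we obtain an isomorphism
\begin{equation}\label{sphereiso}
S(\Delta)\cong S(\Delta')
\end{equation}
in $\cS$. The isomorphisms \eqref{sphereiso} are transitive, since they are
induced by inclusions.

\subsection{Cyclic and acyclic systems}
Let $\Delta^0\subset\Delta$ be the set of Neveu-Schwarz curves. We call $\Delta$
{\em acyclic} if the Ramond edges form a forest in the dual graph, and
{\em cyclic} otherwise. Equivalently, $\Delta$ is acyclic when $\Delta^0$ is a
simple system. In that case, $\Delta^0$ is pure, and we set
$$S(\Delta)=S(\Delta^0)\, .$$
If $\Delta$ is acyclic but not pure, its Ramond curves determine a single
isotopy class $c(\Delta)$ of essential curves in $S(\Delta)$ by Lemma
\ref{enlarge}(i).

\begin{lemma}\label{acyclic}
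Let $\Delta\subset\Delta'$ be simple systems.
\begin{enumerate}
\item[(i)] If $\Delta$ is acyclic, then so is $\Delta'$.
\item[(ii)] If $\Delta$ is acyclic and not pure, the isomorphism
$S(\Delta)\cong S(\Delta')$ takes $c(\Delta)$ to $c(\Delta')$.
\item[(iii)] If $\Delta$ is cyclic, then $\Delta'$ is not pure.
\end{enumerate}
\end{lemma}

\paragraph{Proof.} Part (i) holds since $\Delta^0\subset(\Delta')^0$. For (ii),
take a Ramond curve of $\Delta$. It is also a Ramond curve of $\Delta'$, so it
lies in the special piece of $(\Delta')^0$ and represents both classes. For
(iii), a cyclic system contains a Ramond curve. \qed

\section{The line $L$}\label{Sec:line}

\subsection{Seams}
Let $\Delta$ be any simple system. For distinct sides $i,j$ of a piece $P$, let
$P_{ij}$ be the annulus obtained by capping all the other sides of $P$ with
discs.

\begin{definition}
A {\em seam} $s$ of $\Delta$ consists of the following data:
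\begin{enumerate}
\item[$\bullet$] a base point on each curve of $\Delta$, and hence on each side,
\item[$\bullet$] for each piece $P$ and each unordered pair $\{i,j\}$ of
distinct sides of $P$, a homotopy class $s_{ij}$ of paths in $P_{ij}$ joining
the two base points.
\end{enumerate}
\end{definition}

Once the base points are fixed, the possible classes $s_{ij}$ form a
$\Z$-torsor, where $1$ acts by the right Dehn twist of $P_{ij}$. For seams
$s,s'$ with the same base points, we define
\begin{equation}\label{diff}
d(s,s')=\sum_P\ \sum_{\{i,j\}\subset\d P} a(i)\,a(j)\,(s'_{ij}-s_{ij})
\ \in \Z/3\, .
\end{equation}
If the base points differ, we first drag those of $s$ along the curves to those
of $s'$, carrying the ends of the paths with them.

\begin{lemma}\label{drag}
The value $d(s,s')$ does not depend upon the dragging.
\end{lemma}

\paragraph{Proof.} Two draggings differ by full turns. Consider one turn around
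a curve with sides $h$ and $\bar h$. The two sides carry opposite boundary
orientations. So, for a sign $\epsilon$, the turn adds $\epsilon$ to each
$s_{hj}$ and $-\epsilon$ to each $s_{\bar h j}$. If $h$ and $\bar h$ belong to
the same piece, $s_{h\bar h}$ receives both contributions. If $P$ is the piece
of $h$, then
\begin{equation}\label{turn}
\sum_{j\in \d P\setminus\{h\}}a(h)\,a(j)=a(h)\big(1-a(h)\big)=a(h)\,a(\bar h)\, .
\end{equation}
The right side is symmetric in $h$ and $\bar h$, so the two contributions to
\eqref{diff} cancel. \qed

\vspace{8pt}
We have $d(s,s'')=d(s,s')+d(s',s'')$. The $R$-module $N(\Delta)$ with a
generator $[s]$ for each seam and relations
$$[s']=\omega^{d(s,s')}\,[s]$$
is therefore a line. We define
$$L(\Delta)=N(\Delta)\otimes_\Z \Lambda^4H_1(V,\Z)\, .$$

\begin{lemma}\label{twist}
For $c\in\Delta$, the twist $T_c$ lies in $G$. It acts on $L(\Delta)$ by
$\omega$ if $c$ is Ramond and by $1$ if $c$ is Neveu-Schwarz.
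\end{lemma}

\paragraph{Proof.} The twist fixes $\Delta$ and all its sides, so it fixes $a$.
It acts trivially on $H_1(V,\Z)$. Represent $T_c$ by a twist in a collar of a
side $h$ of $c$. It adds 1 to each $s_{hj}$ and fixes the other classes. By
\eqref{turn}, $d(s,T_cs)=a(h)a(\bar h)$. The product is $2\cdot 2=1$ for a
Ramond curve and $0$ otherwise. \qed

\subsection{Concatenation}
Let $\Delta\subset\Delta'$, and let $s$ be a seam of $\Delta'$. We construct a
seam $\widehat s$ of $\Delta$. The pieces of $\Delta'$ inside a piece $P$ of
$\Del$ form a tree. For $i,j\in\d P$, the route from $i$ to $j$ in the tree
passes through pieces $Q_1,\ldots,Q_m$. Suppose it enters $Q_l$ by the side
$h_l$ and leaves by the side $k_l$. Then $P_{ij}$ is the union of the annuli
$(Q_l)_{h_lk_l}$ placed end to end. We define $\widehat s_{ij}$ to be the
concatenation of the paths $s_{h_lk_l}$.

\begin{proposition}\label{Llocal}
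The rule $[s]\mapsto[\widehat s\,]$ defines isomorphisms
$L(\Delta')\to L(\Delta)$ which make $L$ a $G$-equivariant local system of lines
on $\cP$.
\end{proposition}

\paragraph{Proof.} We must check $d(\widehat s,\widehat{s'})=d(s,s')$. Dragging
a base point on a curve of $\Delta$ commutes with concatenation. Dragging a base
point on any other curve does not change $\widehat s$. So we may assume $s$ and
$s'$ have the same base points.

Adding 1 to a single class $s_{hk}$ adds 1 to $\widehat s_{ij}$ for $i\in I_h$
and $j\in I_k$, and changes nothing else. By \eqref{flux},
$$\sum_{i\in I_h,\ j\in I_k}a(i)\,a(j)=a(h)\,a(k)\, ,$$
as required. Transitivity follows from the associativity of concatenation. The
construction is natural for homeomorphisms of $V$ preserving the weights. \qed

\subsection{Comparison with the four-holed sphere}
Let $S\in\cS$. We give all four boundary circles the weight 1 and define seams
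and $d$ as above, with an independent base point on each circle. A full turn of
one base point changes $d$ by $\pm 3=0$. So we again obtain a line $N(S)$. Let
$$L(S)=N(S)\otimes_\Z\Lambda^4\,\Z^{\d S}\, ,$$
where $\Z^{\d S}$ is the free abelian group on the four boundary circles. The
line $L(S)$ is a functor on $\cS$.

\begin{proposition}\label{compare}
For pure systems $\Delta$, there are isomorphisms
$$L(\Delta)\cong L(S(\Delta))$$
which are natural for the action of $G$. For pure $\Delta\subset\Delta'$, they
identify the map of Proposition \ref{Llocal} with the map induced by
\eqref{sphereiso}.
\end{proposition}

\paragraph{Proof.} We treat the two tensor factors separately.

\vspace{8pt}
\noindent{\bf The seam factor.}
\vspace{8pt}

By Lemma \ref{special}, the only pairs with $a(i)a(j)\neq 0$ are the six pairs
of boundary circles of $S(\Delta)$. Forgetting all the other classes $s_{ij}$
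therefore defines an isomorphism $N(\Delta)\to N(S(\Delta))$.

Let $\Delta\subset\Delta'$ be pure, and let $s$ be a seam of $\Delta'$. For a
boundary circle $i$ of $S(\Delta)$, let $i'$ be the parallel boundary circle of
$S(\Delta')$. The route from $i$ to $j$ crosses the special piece of $\Delta'$
from $i'$ to $j'$. Hence
$$\widehat s_{ij}=\alpha_i\cdot s_{i'j'}\cdot\alpha_j^{-1}\, ,$$
where $\alpha_i$ is a path across the collar from $i$ to $i'$ which does not
depend upon $j$. Absorbing the collars along the four paths $\alpha_i$ takes the
six classes $\widehat s_{ij}$ to the six classes $s_{i'j'}$. This is the
required compatibility.

\vspace{8pt}
\noindent{\bf The determinant factor.}
\vspace{8pt}

Let $\Gamma$ be the dual graph of a pure system, with edge set $E$. Orient each
edge so that its tail is the piece containing the side of weight 1. Let $U$ be
the set of non-special vertices. Each $v\in U$ has a unique outgoing edge $e_v$.
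The remaining four edges leave the special vertex. They form a set $E_0$, which
we identify with $\d S(\Delta)$.

We have an exact sequence
$$0\to H_1(V,\Z)\to\Z^E\stackrel{\d}{\longrightarrow}\Z^U\to 0\, ,\qquad
\d e=\text{tail}(e)-\text{head}(e)\, ,$$
where the special vertex is read as 0. Choose $y_v\in\Z^E$ with $\d y_v=v$. For
$u\in\Lambda^4H_1(V,\Z)$, define $\theta(u)\in\Lambda^4\Z^{E_0}$ by
\begin{equation}\label{det}
u\wedge\bigwedge_{v\in U}y_v=\theta(u)\wedge\bigwedge_{v\in U}e_v\, ,
\end{equation}
with the same ordering of $U$ on both sides. The map $\theta$ is an isomorphism
which depends neither upon the ordering nor upon the lifts $y_v$. It is
therefore natural for $G$.

It suffices to check compatibility when a single edge $e$, not a loop, is
contracted. There are two cases.

Suppose $e=e_v$ for some $v\in U$, and let $w$ be the head of $e$. The
contraction merges $v$ into $w$. The set $E_0$ and the other edges $e_x$ are
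unchanged. We may take $y_v=e+y_w$, where $y_w=0$ if $w$ is special. On the left
side of \eqref{det}, the factor $y_v$ can then be replaced by $e$. Removing the
factor $e$ from both sides and working modulo $e$, we obtain equation
\eqref{det} for the contracted graph with the same value $\theta(u)$.

Suppose $E_0=\{f_1,f_2,f_3,e\}$, and let $w\in U$ be the head of $e$. After the
contraction, the edge $e_w$ takes the place of $e$ in $E_0$. This agrees with
the bijection of boundary circles given by \eqref{sphereiso}. We may take
$y_w=-e$. Write $\theta(u)=n\, f_1\wedge f_2\wedge f_3\wedge e$, and put $w$
first in the ordering of $U$. Equation \eqref{det} becomes
$$-\,u\wedge e\wedge\bigwedge_{v\neq w}y_v
=-\,n\, f_1\wedge f_2\wedge f_3\wedge e_w\wedge e\wedge\bigwedge_{v\neq w}e_v\, .$$
Removing the factor $e$, we find $\theta(u)=n\, f_1\wedge f_2\wedge f_3\wedge e_w$
for the contracted graph, as required. \qed

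\section{The affine action}\label{Sec:affine}

\subsection{The affine line of a four-holed sphere}\label{Ssec:plane}
Fix $S_0\in\cS$, and let $\Mod(S_0)$ be its automorphism group. By
\cite[Theorem 4.5]{Bi}, the group is generated by right half twists
$\sigma_1,\sigma_2,\sigma_3$ subject to the braid relations and
\begin{equation}\label{sphererel}
\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1=1\, ,\qquad
(\sigma_1\sigma_2\sigma_3)^4=1\, .
\end{equation}
Each $\sigma_k$ exchanges two boundary circles, and $\sigma_k^2$ is the Dehn
twist about an essential curve. The group acts transitively on the isotopy
classes of essential curves.

Consider the rotations by $\pi/3$ about $0$ and $1$,
$$r_0(z)=\zeta z\, ,\qquad r_1(z)=\zeta z+1-\zeta\, .$$
Using $\zeta^2-\zeta+1=0$, we find
$$r_0r_1r_0(z)=r_1r_0r_1(z)=1-z\, .$$
The map $z\mapsto 1-z$ is an involution. So the assignment
$$\sigma_1\mapsto r_0\, ,\qquad \sigma_2\mapsto r_1\, ,\qquad
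\sigma_3\mapsto r_0$$
respects the braid relations and \eqref{sphererel}, and defines a homomorphism
$$r:\Mod(S_0)\to\Aff(R)\, .$$
The image contains $r_0$ and the translation $r_1r_0^{-1}$ by the unit
$1-\zeta$. Hence $r$ is surjective.

\begin{lemma}\label{linear}
The group $\Mod(S_0)$ acts on $L(S_0)$ by the linear part of $r$.
\end{lemma}

\paragraph{Proof.} An essential curve separates four of the six pairs of
boundary circles. So $\sigma_k^2$ acts on $N(S_0)$ by $\omega^4=\omega$. Since
$\sigma_k$ takes seams to seams, it acts by a cube root of unity, which must be
$\omega^2$. It acts on $\Lambda^4\Z^{\d S_0}$ by $-1$. The product is
$-\omega^2=\zeta$. \qed

\vspace{8pt}
Fix a generator $\ell_0$ of $L(S_0)$. For $S\in\cS$, let $A(S)$ be the set of
pairs $(f,z)$, with $f:S_0\to S$ in $\cS$ and $z\in R$, modulo the relation
$$(f\varphi,z)\sim(f,r(\varphi)z)\qquad\text{for }\varphi\in\Mod(S_0)\, .$$
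By Lemma \ref{linear}, the rule
$$(f,z)+t\,f_*\ell_0=(f,z+t)\, ,\qquad t\in R\, ,$$
is well-defined. It makes $A(S)$ an affine line under $L(S)$, functorially in
$S$.

Let $c\subset S$ be essential. For a suitable $f$, the twist $T_c$ equals
$f\sigma_1^2f^{-1}$, so it acts on $A(S)$ by $(f,z)\mapsto(f,\omega z)$. Hence
$T_c$ has a unique fixed point
$$p(c)\in A(S)\, .$$
By uniqueness, $p(c)$ is natural for isomorphisms of the pair $(S,c)$.

\subsection{Gluing}\label{Ssec:gluing}
Let $L$ now denote the line of sections of the local system of Proposition
\ref{Llocal}. We identify every $L(\Delta)$ with $L$. For acyclic $\Delta$,
Proposition \ref{compare} applied to $\Delta^0$ also identifies $L(S(\Delta))$
with $L$. We attach to each simple system an affine line under $L$,
$$A(\Delta)=\left\{
\begin{array}{cl}
A(S(\Delta)) & \text{if $\Delta$ is acyclic,}\\
L & \text{if $\Delta$ is cyclic.}
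\end{array}\right.$$

Let $\Delta\subset\Delta'$. By Lemma \ref{acyclic}(i), there are three cases. We
define a map $A(\Delta)\to A(\Delta')$ in each:
\begin{enumerate}
\item[(a)] If both systems are cyclic, we take the identity of $L$.
\item[(b)] If both are acyclic, we take the map induced by
$S(\Delta)\cong S(\Delta')$.
\item[(c)] If $\Delta$ is cyclic and $\Delta'$ is acyclic, then $c(\Delta')$ is
defined by Lemma \ref{acyclic}(iii). We take the map
$$\ell\mapsto p(c(\Delta'))+\ell\, .$$
\end{enumerate}

\begin{proposition}\label{Alocal}
The above maps make $A$ a $G$-equivariant local system of affine lines under $L$
on $\cP$.
\end{proposition}

\paragraph{Proof.} Each map commutes with translation by $L$. This is clear in
cases (a) and (c), and follows from Proposition \ref{compare} in case (b). In
particular, each map is a bijection.

Let $\Delta\subset\Delta'\subset\Delta''$ be a chain. If $\Delta'$ is cyclic,
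then so is $\Delta$, and transitivity is immediate. If $\Delta$ is acyclic, then
all three systems are, and transitivity follows from that of \eqref{sphereiso}.
In the remaining case, $\Delta$ is cyclic while $\Delta'$ and $\Delta''$ are
acyclic and not pure. By Lemma \ref{acyclic}(ii), the map
$A(\Delta')\to A(\Delta'')$ takes $p(c(\Delta'))$ to $p(c(\Delta''))$. The two
maps $A(\Delta)\to A(\Delta'')$ thus agree at $0$, and hence everywhere.

An element of $G$ preserves the weights. So it preserves cyclicity and respects
the special pieces, the curves $c(\Delta)$, and the identifications of
Proposition \ref{compare}. Equivariance follows. \qed

\paragraph{Proof of Theorem \ref{Thm:main}.} The index of $G$ is 81 by Lemma
\ref{transitive}. By Propositions \ref{contractible} and \ref{Alocal}, the
sections of $A$ form an affine line $A_a$ on which $G$ acts by affine
automorphisms. After choosing an origin of $A_a$ and a generator of $L$, we
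obtain a homomorphism
$$\rho_a:G\to\Aff(R)\, .$$
The bijection $A_a\to A(\Delta)$ is equivariant for the stabilizer of $\Delta$
in $G$.

We must prove surjectivity. By Lemma \ref{transitive}, there is a pure cut
system $\Delta$. Its only piece has four sides $h_1,\ldots,h_4$ of weight 1. The
sphere $S(\Delta)$ is obtained by capping $\bar h_1,\ldots,\bar h_4$ with discs
$D_1,\ldots,D_4$.

Let $\varphi$ be an orientation preserving homeomorphism of $S(\Delta)$. After
an isotopy, we may assume that $\varphi$ permutes the discs $D_k$ in the same
way as the circles $h_k$. We may also assume that $\varphi$ is compatible with
the gluings of $h_k$ to $\bar h_k$. Then $\varphi$ induces a homeomorphism of
$\Sigma$ preserving $\Delta$. The latter extends over the four meridian discs
and then over the complementary ball. The extension preserves the weighting of
$\Delta$, so it lies in $G$.

The stabilizer of $\Delta$ in $G$ therefore surjects onto $\Mod(S(\Delta))$.
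Since $r$ is surjective, the stabilizer induces every affine automorphism of
$A(\Delta)$. Hence $\rho_a$ is surjective. \qed

\subsection{Varying the weighting}
We now let $a\in\cW$ vary. We write $L_a$ for the line $L$ and
$$\chi_a:G_a\to R^\times$$
for the linear part of $\rho_a$. By Lemma \ref{twist}, the twist group $\Tw_4$
lies in every $G_a$, and $\chi_a(T_c)\in\{1,\omega\}$ for every meridian $c$.

\begin{lemma}\label{distinct}
The $162$ characters $\chi_a$ and $\overline\chi_a$, for $a\in\cW$, have
distinct restrictions to $\Tw_4$.
\end{lemma}

\paragraph{Proof.} Given $a$, Lemma \ref{transitive} provides a cut system whose
four curves are all Ramond for $a$. The character $\chi_a$ equals $\omega$ on
the four corresponding twists. No $\overline\chi_b$ takes the value $\omega$ on
a meridian twist, so $\chi_a\neq\overline\chi_b$. If $\chi_b=\chi_a$, the four
curves are also Ramond for $b$. Then $a$ and $b$ agree on the cut system, so
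$a=b$. \qed

\paragraph{Proof of Theorem \ref{Thm:cryst}.} Our construction is natural in the
pair $(V,a)$. So each $\varphi\in\cH$ induces affine isomorphisms
$A_a\to A_{\varphi a}$, and $\cH$ acts on
$$\prod_{a\in\cW}A_a\cong R^{81}\subset\C^{81}\, .$$
The linear parts are monomial matrices with entries in $R^\times$. The action
therefore extends to an action on $\C^{81}$ by affine isometries with discrete
image.

The subgroup $K=\bigcap_a\ker\chi_a$ has finite index in $\cH$ and acts by
translations. Let
$$\tau_a:K\to L_a\cong R\subset\C$$
be the component along $A_a$. Since $K$ has finite index in $G_a$ and
$\rho_a(G_a)$ is infinite, $\tau_a$ is nonzero. The group $\Tw_4$ normalizes
$K$, and
$$\tau_a(\varphi k\varphi^{-1})=\chi_a(\varphi)\,\tau_a(k)\qquad
\text{for }\varphi\in\Tw_4,\ k\in K\, .$$
By Lemma \ref{distinct}, the 162 classes $\tau_a,\overline\tau_a\in H^1(K,\C)$
are eigenvectors of $\Tw_4$ with distinct characters. They are thus linearly
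independent. Hence the first Betti number of $K$ is at least 162, and the image
of $K$ spans $\C^{81}$ over the real numbers. So the action is cocompact.

Finally, let $c$ be a meridian, and let $\Delta$ be a simple system containing
$c$. If $c$ is Ramond for $a$, then $T_c$ acts on $A_a$ with linear part
$\omega$, so $T_c^3$ acts trivially. If $c$ is Neveu-Schwarz, then $T_c$ itself
acts trivially on $A(\Delta)$. For cyclic $\Delta$, this is Lemma \ref{twist}.
For acyclic $\Delta$, we have $c\in\Delta^0$, so $T_c$ induces the identity of
$S(\Delta)$ in $\cS$. \qed

\subsection{Examples}
\begin{example}
Let $\Delta$ be a pure cut system for $a$, and identify $S(\Delta)$ with $S_0$.
Let $c_1$ and $c_2$ be curves in the piece of $\Delta$ whose twists become
$\sigma_1^2$ and $\sigma_2^2$ in $\Mod(S_0)$. Both are meridians, and we may take
them to meet in two points. The twists act on $A(\Delta)$ by
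$$z\mapsto\omega z\qquad\text{and}\qquad z\mapsto\omega z+1-\omega\, .$$
So $T_{c_2}T_{c_1}^{-1}$ acts as the translation by $1-\omega$. It lies in the
index 486 subgroup $\ker\chi_a$ and has infinite order in the abelianization of
that subgroup.
\end{example}

\begin{example}
Let $c$ be a meridian bounding a subsurface of genus $\gamma$. In a simple
system containing $c$, the subsurface is a union of $k$ pieces glued along
$k-1+\gamma$ curves. So the side of $c$ in the subsurface has weight $1-\gamma$.
Thus $c$ is Ramond exactly when $\gamma=2$, whatever the weighting.

In particular, $\ker\chi_a$ contains no twist $T_c$ about a meridian which
splits $\Sigma$ into two halves of genus 2. Such twists belong to the handlebody
Torelli group. Corollary \ref{Cor:Z} is therefore consistent with the vanishing
theorem of \cite{Ho} for subgroups containing that group.
\end{example}

\subsection{The role of genus 4}
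By \eqref{euler} and its analogue in genus $g$, weightings exist exactly when
$g=3k+1$. The construction of the line $L$ works for all such $g$, but the count
of Lemma \ref{special} becomes
$$\sum_P\frac{m(P)-1}{3}=\frac{g-1}{3}=k\, .$$
The right side is the degree of Witten's 3-spin class in genus $g$ without
markings \cite{Wi}. For $k=1$, the whole degree is carried by a single
four-holed sphere. For $k\geq 2$, there can be several special pieces, and two
of them can merge into a piece with seven sides of weight 1. A pure system then
no longer determines a four-holed sphere, and the gluing of Section
\ref{Ssec:gluing} is not available.

\end{document}
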